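\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\dff}{\stackrel{\scriptscriptstyle\triangle}{=}}
\newcommand{\sinr}{{\sf sinr}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Globally Optimal Robust Linear Precoding for\\ Multi-cell Downlink Transmission}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\allowdisplaybreaks

\begin{abstract}
Base stations that know their downlink channels only up to bounded errors can protect their users by maximizing the {\em minimum worst-case rate} of the network. Tajer, Prasad and Wang solved this problem for cells with one user. For cells with several users, the available methods are conservative approximations, or relaxations that are exact only under extra conditions on the channels. We solve the multiuser problem to global optimality for any numbers of cells, users and antennas and for any error radii. We show that every local optimum with a positive rate is {\em global}, and that a sequence of semidefinite programs converges to the optimal value at an explicit linear rate. A second algorithm, whose cost grows only logarithmically with the transmit power, is a {\em fully polynomial-time approximation scheme}. The results hold even where semidefinite relaxation misses the optimum by an arbitrarily large factor. They rest on an averaging inequality for complex quadratic functions on a ball.
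\end{abstract}

\section{Introduction}
\label{sec:intro}

A multi-antenna base station (BS) controls the interference among its users, and the interference it causes in other cells, by linear precoding. With perfect channel state information (CSI), the precoders that maximize the smallest signal-to-interference-plus-noise ratio (SINR) can be found by convex optimization \cite{BO99,WES06}. The reason is that the phase of each beam is free, so the desired signal of each user can be taken to be real. When a channel is only known to lie in a ball, no single phase makes the desired signal real for all the channels in the ball, and this argument fails.

Tajer, Prasad and Wang \cite{TPW} studied the resulting worst-case problem in multi-cell networks. They proved that with one user per cell it is solved exactly by bisection over semidefinite programs (SDPs). With more users, the same error vector enters both the desired signal and the intra-cell interference, and they optimize lower bounds instead. Other conservative convex formulations appear in \cite{SD07,VB09,HPZ13}, and a cutting-set procedure in \cite{MKB07}. The tractability of the exact problem is recorded as unknown in \cite{SD07,CMC11}, and its convexity as unknown in \cite{HPZ13}.

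The strongest optimality results that we know of come from semidefinite relaxation (SDR) \cite{ZWN08}, which replaces each beam by a covariance matrix of arbitrary rank. Song {\em et al.} \cite{Song12} showed that SDR is exact for sufficiently small errors. Shen {\em et al.} \cite{Shen12} proved exactness in multi-cell networks with one user per cell, with perfect intra-cell CSI, or with sufficiently small errors. For power minimization in one cell with $K$ users and SINR targets $\gamma_k$, Ma {\em et al.} \cite{Ma17} proved exactness when $d_k^2/\epsilon_k^2>1+K+(K-1/K)\gamma_k$ for all $k$. Here $\epsilon_k$ is the error radius of user $k$, and $d_k$ is the distance of its estimated channel from the span of the other estimates. This condition requires, in particular, at least as many antennas as users. They also report numerical instances with solutions of higher rank.

In this paper we remove all such conditions by working with the beams themselves. Our main result is that, for suitably chosen complex weights on the individual beams, a short step from any precoder toward any better one is an improvement. The step also lies in a convex inner approximation that does not depend on the better precoder. Consequently there are no spurious local optima. With $M$ cells, $K$ users per cell, $N$ antennas per BS and a bound $\Gamma$ on the received signal-to-noise ratio (SNR), the optimal rate is reached to within $\delta$ by
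\[
O\big(\Gamma^{3/2}\log(K\Gamma/\delta)\big)\quad\mbox{SDPs.}
\]
A second algorithm takes time polynomial in the input length and $1/\delta$, and hence in $\log\Gamma$. We do not prove a running time that is polynomial in $\log\Gamma$ and $\log(1/\delta)$ simultaneously. We do show that this remaining regime is not NP-hard unless ${\rm NP}={\rm coNP}$.

Several ingredients are classical. The first algorithm is an inner approximation method \cite{MW78} built on the quadratic transform of fractional programming \cite{SY18}; our contribution there is its global guarantee. The second uses an artificial variable and a log-determinant potential, as interior-point methods do. The averaging inequality is proved by the rank-reduction argument of \cite{Pataki98,HZ07} and is related to the complex S-lemma with two constraints \cite{BE06}.

Section \ref{sec:model} describes the network, and Section \ref{sec:statement} formulates the problem. Section \ref{sec:maxmin} contains the main theorem and the first algorithm. Section \ref{sec:highsnr} gives the approximation scheme, and Section \ref{sec:conclusions} concludes. The proofs of the main results are in the appendices.

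\section{Transmission Model}
\label{sec:model}

We use the model of \cite{TPW}. There are $M$ cells. Each has a BS with $N$ antennas and $K$ single-antenna users. We label the $MK$ users by one index $u$, denote the cell of $u$ by $m(u)$, and write $l\sim u$ when $l\neq u$ belongs to the same cell. User $u$ is served by the beam $w_u\in\C^N$. The beams of cell $m$ are the columns of $\Phi_m\in\C^{N\times K}$, and we call $\Phi=(\Phi_1,\dots,\Phi_M)$ a precoder. Throughout, $\|\cdot\|$ is the Euclidean or Frobenius norm, $\ip{x}{y}=\sum_i\bar x_iy_i$, and logarithms are natural.

The channel from BS $n$ to user $u$ is a row vector $h_{u,n}$ that satisfies $\|h_{u,n}-\tilde h_{u,n}\|\leq\epsilon_{u,n}$, where the estimate $\tilde h_{u,n}$ is known. The errors of different links vary independently. With unit noise power and $m=m(u)$, the SINR of user $u$ is
\begin{equation}\label{eq:SINR}
\frac{|h_{u,m}w_u|^2}{\sum_{l\sim u}|h_{u,m}w_l|^2+\sum_{n\neq m}\|h_{u,n}\Phi_n\|^2+1}.
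\end{equation}

It is convenient to parametrize all the uncertainty regions by one set. Define
\[
\Xi\dff\left\{\begin{bmatrix}1\\ z\end{bmatrix}: z\in\C^N,\ \|z\|\leq1\right\},\qquad
H_{u,n}\dff\begin{bmatrix}\tilde h_{u,n}\\ \epsilon_{u,n}I\end{bmatrix},\qquad
J\dff\begin{bmatrix}1&0\\0&-I\end{bmatrix}.
\]
Let $H_u\dff H_{u,m(u)}$, and let $e\in\Xi$ be the first unit vector. The admissible channels $h_{u,n}$ are exactly the vectors $\xi^HH_{u,n}$ with $\xi\in\Xi$. The worst-case amplitude of the inter-cell interference at user $u$ is
\[
s_u(\Phi)\dff\Big(\sum_{n\neq m(u)}\max_{\xi\in\Xi}\|\xi^HH_{u,n}\Phi_n\|^2\Big)^{1/2}.
\]
For a noise amplitude $\sigma\geq0$, the desired signal and the vector of disturbances are
\[
f_u(\Phi,\xi)\dff\xi^HH_uw_u,\qquad
g_u(\Phi,\sigma,\xi)\dff\big((\xi^HH_uw_l)_{l\sim u},\ s_u(\Phi),\ \sigma\big)\in\C^{K+1}.
\]
We abbreviate $g_u(\Phi,1,\xi)$ to $g_u(\Phi,\xi)$. The minimum of (\ref{eq:SINR}) over all users and all admissible channels is then
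\[
\sinr(\Phi)\dff\min_u\,\min_{\xi\in\Xi}\frac{|f_u(\Phi,\xi)|^2}{\|g_u(\Phi,\xi)\|^2}.
\]

Let $\D\dff\{\zeta\in\C^{MK}:|\zeta_u|\leq1\ \forall u\}$. For a precoder $\Psi$ with beams $\psi_u$ and for $\zeta\in\D$, we write $\Psi\zeta$ for the precoder with beams $\zeta_u\psi_u$, and we set
\[
g_u^\zeta(\Psi,\xi)\dff\big((\zeta_l\,\xi^HH_u\psi_l)_{l\sim u},\ s_u(\Psi),\ 1\big).
\]
This vector is affine in $\zeta$, and $1\leq\|g_u^\zeta(\Psi,\xi)\|\leq\|g_u(\Psi,\xi)\|$. Since $s_u$ is a seminorm and $s_u(\Psi\zeta)\leq s_u(\Psi)$, for all $\alpha,t\geq0$ we have
\begin{equation}\label{eq:comb}
\|g_u(\alpha\Phi+t\Psi\zeta,\ \alpha\sigma+t,\ \xi)\|\leq\|\alpha\, g_u(\Phi,\sigma,\xi)+t\,g_u^\zeta(\Psi,\xi)\|.
\end{equation}

\section{Problem Statement}
\label{sec:statement}

Given power budgets $P_m>0$, let $\Omega\dff\{\Phi:\|\Phi_m\|^2\leq P_m\ \forall m\}$. The robust max-min problem is
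\begin{equation}\label{eq:S}
\CS\dff\max_{\Phi\in\Omega}\ \sinr(\Phi),
\end{equation}
and the optimal rate is $\log(1+\CS)$. A precoder with $\sinr(\Phi)\geq\exp(-\delta)\,\CS$ attains this rate to within $\delta$. We assume that $\|\tilde h_{u,m(u)}\|>\epsilon_{u,m(u)}$ for all $u$, since otherwise $\CS=0$. Define
\begin{equation}\label{eq:Gamma}
\Gamma\dff4+\max_u\sum_{n}P_n\big(\|\tilde h_{u,n}\|+\epsilon_{u,n}\big)^2,\qquad
a_0\dff\frac{1}{K\Gamma}\min_uP_{m(u)}\big(\|\tilde h_{u,m(u)}\|-\epsilon_{u,m(u)}\big)^2.
\end{equation}
Both $|f_u|^2$ and $\|g_u\|^2$ are at most $\Gamma$ on $\Omega\times\Xi$. Let $\Phi^{(0)}$ be the matched filter, in which $w_u$ is parallel to $\tilde h_{u,m(u)}^H$ and has power $P_{m(u)}/K$. Then
\begin{equation}\label{eq:init}
a_0\leq\sinr(\Phi^{(0)})\leq\CS\leq K\Gamma a_0,
\end{equation}
where the last inequality follows by taking each direct error opposite to the estimate.

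Two standard surrogates for (\ref{eq:S}) can be far from it. Let $\CS_{\rm SDR}\geq\CS$ be the value obtained when the matrices $w_uw_u^H$ are replaced by arbitrary positive semidefinite matrices. Let $\CS_1\leq\CS$ be the bound of \cite{TPW}, in which the numerator and the denominator of (\ref{eq:SINR}) are given separate worst-case errors.

\begin{prop}\label{prop:gap}
The ratios $\CS_{\rm SDR}/\CS$ and $\CS/\CS_1$ are unbounded, already for $M=1$ and $K=N=2$.
\end{prop}
\begin{proof}
See Appendix \ref{app:gap}.
\end{proof}

In particular, exactness of SDR with two antennas, which \cite{Ma17} attributes to \cite{Song12}, requires some restriction on the data.

\section{Robust Max-Min Rate Optimization}
\label{sec:maxmin}

\subsection{Combining Two Precoders}

We call a function on $\Xi$ {\em quadratic} if it has the form $\xi\mapsto\xi^HQ\xi$, where $Q$ is a complex matrix that need not be Hermitian. Every coordinate of $f_u$, $g_u$ and $g_u^\zeta$ has the form $\xi^Hb$, because a constant $c$ equals $\xi^H(ce)$. The product of one such coordinate with the conjugate of another is therefore quadratic, and so is its real part.

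An inequality $|r|\leq|p|$ between complex functions is usually lost on averaging, because the values of $p$ can cancel. For quadratic functions on a complex ball it survives.

\begin{lemma}\label{lem:avg}
Let $p$ and $r$ be quadratic functions such that $p$ has no zero on $\Xi$ and $|r|\leq|p|$ on $\Xi$. Then for any finite set of points $\xi_i\in\Xi$ and weights $\nu_i\geq0$,
\[
\Big|\sum_i\nu_i\,r(\xi_i)\Big|\leq\Big|\sum_i\nu_i\,p(\xi_i)\Big|.
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app:lemmas}.
\end{proof}

Lemma \ref{lem:avg} lets us choose one complex weight per beam that works for all the channel errors at once. It replaces the phase rotation that is used with perfect CSI.

\begin{lemma}\label{lem:phase}
For each user $u$, let $p_u$ be a quadratic function with no zero on $\Xi$. Let $r_u(\zeta,\xi)$ be real-valued, quadratic in $\xi\in\Xi$, and continuous and convex in $\zeta\in\D$. If $|r_u(\zeta,\xi)|\leq|p_u(\xi)|$ for all $u$, $\zeta$ and $\xi$, then there exists $\zeta\in\D$ such that
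\[
\re\big(\zeta_u\,p_u(\xi)\big)\geq r_u(\zeta,\xi)\qquad\forall u,\ \forall\xi\in\Xi.
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app:lemmas}.
\end{proof}

Now fix a precoder $\Phi$ and a level $a$ with $0<a\leq\sinr(\Phi)$. For a new precoder $\Phi'$ and $\lambda\geq0$, consider the convex constraints
\begin{equation}\label{eq:R}
2\re\big(\overline{f_u(\Phi,\xi)}\,f_u(\Phi',\xi)\big)-(1+\lambda)|f_u(\Phi,\xi)|^2\geq a\|g_u(\Phi',\xi)\|^2\qquad\forall u,\ \forall\xi\in\Xi.
\end{equation}
Expanding $|f_u(\Phi',\xi)-(1+\lambda)f_u(\Phi,\xi)|^2\geq0$ shows that
\begin{equation}\label{eq:safe}
\mbox{(\ref{eq:R})}\quad\Longrightarrow\quad\sinr(\Phi')\geq(1+\lambda)a.
\end{equation}
Our main theorem shows that these local constraints detect every better precoder, however far away it is.

\begin{theorem}\label{th:main}
Let $\sinr(\Phi)\geq a>0$ and $\sinr(\Psi)\geq\rho^2a$, where $1\leq\rho\leq2$. Let $G\geq4$ be an upper bound on $\|g_u(\Phi,\xi)\|^2$ and $\|g_u(\Psi,\xi)\|^2$ for all $u$ and $\xi\in\Xi$. Then for every $t\in(0,1/G]$ there exists $\zeta\in\D$ such that
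\[
\Phi'=(1-t)\Phi+t\,\Psi\zeta\qquad\mbox{and}\qquad\lambda=\frac{2t(\rho-1)}{\sqrt G}
\]
satisfy {\rm(\ref{eq:R})}.
\end{theorem}
\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

The proof uses nothing about the entries of $H_{u,n}$, so it also covers ellipsoidal uncertainty regions. It covers unequal SINR targets as well, after $f_u$ is divided by the square root of the target of user $u$.

\begin{coro}\label{cor:convex}
Every local maximizer of {\rm(\ref{eq:S})} with a positive value is a global maximizer. Moreover, for every $a>0$ the following set is convex:
\[
\mathcal{W}(a)\dff\big\{(W_u)_u:\ \mbox{there is $\Phi$ with $\sinr(\Phi)\geq a$ and $W_u\succeq w_uw_u^H$ for all $u$}\big\}.
\]
\end{coro}
\begin{proof}
Let $\Phi\in\Omega$ with $a=\sinr(\Phi)\in(0,\CS)$, and let $\Psi$ be optimal. Theorem \ref{th:main} with $\rho>1$ and $t\to0$ gives strictly better points of $\Omega$ that converge to $\Phi$. This proves the first claim.

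For the second, the beams of $\Phi'$ satisfy $w_u'w_u'^H\preceq(1-t)w_uw_u^H+t\psi_u\psi_u^H$. The theorem with $\rho=1$ therefore shows that, for $X,Y\in\mathcal{W}(a)$, the point $(1-t)X+tY$ is in $\mathcal{W}(a)$ for all small $t>0$. The set is closed, so the segment from $X$ to $Y$ has a maximal initial piece in it. If this piece ended before $Y$, the same argument at its endpoint would extend it.
\end{proof}

\subsection{Solving via Successive SDPs}

For $\Phi\in\Omega$ and $0<a\leq\sinr(\Phi)$ we define
\begin{equation}\label{eq:Lambda}
\Lambda(\Phi,a)\dff\left\{
\begin{array}{ll}
\max_{\Phi',\,\lambda\geq0}&\lambda\\
{\rm s.t.}&\mbox{(\ref{eq:R}) holds and }\Phi'\in\Omega.
\end{array}\right.
\end{equation}
The point $(\Phi',\lambda)=(\Phi,0)$ is feasible, and the feasible set is compact by (\ref{eq:safe}). The infinitely many constraints in (\ref{eq:R}) reduce to finitely many linear matrix inequalities (LMIs).

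\begin{theorem}\label{th:sdp}
Problem $\Lambda(\Phi,a)$ is an SDP of size polynomial in $M$, $K$ and $N$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:sdp}.
\end{proof}

Algorithm 1 solves this SDP repeatedly. It needs neither bisection nor a rounding step.

\begin{center}
\begin{minipage}{0.92\linewidth}\small
\rule{\linewidth}{0.3mm}\\
{\bf Algorithm 1} - Robust Max-Min SINR Optimization ($K\geq1$)\\[-2mm]
\rule{\linewidth}{0.2mm}\\
\begin{tabular}{ll}
1:&Initialize $\Phi^{(0)}$ and $a_0$ as in Section \ref{sec:statement}\\
2:&{\bf for} $i=0,1,2,\dots$ {\bf do}\\
3:&\quad Solve $\Lambda(\Phi^{(i)},a_i)$ and obtain $(\Phi',\lambda)$\\
4:&\quad $\Phi^{(i+1)}\leftarrow\Phi'$ and $a_{i+1}\leftarrow(1+\lambda)a_i$\\
5:&{\bf end for}
\end{tabular}\\
\rule{\linewidth}{0.3mm}
\end{minipage}
\end{center}

\begin{theorem}\label{th:rate}
For every $\Phi\in\Omega$ and $0<a\leq\sinr(\Phi)$,
\begin{equation}\label{eq:cert}
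\frac{2}{\Gamma^{3/2}}\Big(\min\big\{2,\sqrt{\CS/a}\big\}-1\Big)\leq\Lambda(\Phi,a)\leq\frac{\CS}{a}-1.
\end{equation}
For every $\delta\in(0,1)$, the iterates of Algorithm 1 lie in $\Omega$ and satisfy
\[
\sinr(\Phi^{(i)})\geq a_i\geq\exp(-\delta)\,\CS\qquad\mbox{for all}\quad i\geq\Gamma^{3/2}\log(K\Gamma/\delta)+2.
\]
In particular, every limit point of the iterates is a global optimum of {\rm(\ref{eq:S})}.
\end{theorem}
\begin{proof}
See Appendix \ref{app:rate}.
\end{proof}

Inequality (\ref{eq:cert}) also provides a stopping rule, since a small value of $\Lambda$ certifies that the current precoder is nearly optimal.

\subsection{Power Optimization}

The works on SDR mostly minimize power for given SINR targets. Let $c$ be a convex function with bounded sublevel sets such that $c(\Phi\zeta)\leq c(\Phi)$ for all $\zeta\in\D$. Examples are the weighted sum power of \cite{Shen12} and the cost $\max_m\|\Phi_m\|/\sqrt{P_m}$ of \cite{TPW}. For a feasible target $a>0$, let $c^*\dff\min\{c(\Phi):\sinr(\Phi)\geq a\}$.

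\begin{coro}\label{cor:power}
Every local minimizer of this problem is global. Starting from any feasible precoder, repeatedly replace $\Phi$ by a minimizer of $c(\Phi')$ subject to {\rm(\ref{eq:R})} with $\lambda=0$. Then every iterate is feasible, and each step multiplies $c(\Phi)-c^*$ by at most $1-1/G$. Here $G\geq4$ is any bound on all the $\|g_u\|^2$ over the initial sublevel set of $c$.
\end{coro}
\begin{proof}
Feasibility follows from (\ref{eq:safe}). Theorem \ref{th:main} with $\rho=1$ and $\Psi$ optimal gives a point $\Phi'$ that satisfies (\ref{eq:R}) and $c(\Phi')\leq(1-t)c(\Phi)+tc^*$. Take $t\to0$ for the first claim and $t=1/G$ for the second.
\end{proof}

\section{High SNR Analysis: A Fully Polynomial Scheme}
\label{sec:highsnr}

The bound in Theorem \ref{th:rate} grows polynomially with $\Gamma$, which can be exponential in the length of the input. In this section we reduce that dependence to a logarithm.

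We fix a target $a>0$ and an accuracy $\delta\in(0,1/2]$, and give each user a fictitious private link of amplitude one. Its desired signal becomes
\[
\hat f_u(\Phi,\xi)\dff1+f_u(\Phi,\xi).
\]
With this help the target is met at $\Phi=0$ and $\sigma=0$. We then scale up the precoder and the noise amplitude together until the fictitious links are negligible. Progress is measured by positive definite matrices $L_u$ of order $N+1$, which record the margins of the users. Given $(\Phi,\sigma,\{L_u\})$, one step finds $(\Phi',\sigma',\{L_u'\})$, with $L_u'$ Hermitian, such that
\begin{subequations}\label{eq:step}
\begin{align}
&\sigma'\geq0,\qquad\|\Phi_m'\|^2\leq\sigma'^2P_m\quad\forall m,\label{eq:stepa}\\
&2\re\big(\overline{\hat f_u(\Phi,\xi)}\,\hat f_u(\Phi',\xi)\big)-|\hat f_u(\Phi,\xi)|^2\geq a\|g_u(\Phi',\sigma',\xi)\|^2+\xi^HL_u'\xi\quad\forall u,\ \forall\xi\in\Xi,\label{eq:stepb}\\
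&L_u'\succeq L_u\quad\forall u,\qquad\sum_u\tr\big(L_u^{-1}L_u'-I\big)\geq\delta^2.\label{eq:stepc}
\end{align}
\end{subequations}
This is an SDP feasibility problem of polynomial size, by Appendix \ref{app:sdp}.

\begin{center}
\begin{minipage}{0.92\linewidth}\small
\rule{\linewidth}{0.3mm}\\
{\bf Algorithm 2} - Testing a Robust SINR Target\\[-2mm]
\rule{\linewidth}{0.2mm}\\
\begin{tabular}{ll}
1:&Input $a$ and $\delta$; initialize $\Phi=0$, $\sigma=0$ and $L_u=I/2$ for all $u$\\
2:&{\bf while} $a\delta^2\sigma^2<1$ {\bf do}\\
3:&\quad {\bf if} (\ref{eq:step}) is infeasible {\bf then} stop and report $\CS<a/(1-\delta)^2$\\
4:&\quad Replace $(\Phi,\sigma,\{L_u\})$ by a solution of (\ref{eq:step})\\
5:&{\bf end while}\\
6:&Output $\Phi/\sigma$
\end{tabular}\\
\rule{\linewidth}{0.3mm}
\end{minipage}
\end{center}

\begin{theorem}\label{th:test}
Let $\beta\dff N\big(1+\delta^{-1}\sqrt{\Gamma/a}\,\big)^2$. Algorithm 2 stops after at most
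\[
1+2MK(N+1)\,\delta^{-2}\log(2\beta)
\]
SDPs. It either correctly reports that $\CS<a/(1-\delta)^2$, or outputs a precoder in $\Omega$ whose minimum worst-case SINR is at least $(1-\delta)^2a$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:test}.
\end{proof}

Bisection over $a$ now gives an approximation scheme. The next theorem states the consequences of both algorithms in terms of bit operations, so that the SDPs are not assumed to be solved exactly.

\begin{theorem}\label{th:fptas}
Suppose that the data and $\delta\in(0,1/2]$ are rational, and let $\ell$ be their total length in bits.
\begin{enumerate}
\item[\rm(i)] A precoder $\Phi\in\Omega$ with $\sinr(\Phi)\geq(1-\delta)\CS$ can be computed in time
\[
\min\{\Gamma^{3/2},\,\delta^{-2}\}\cdot{\rm poly}(\ell).
\]
In particular, problem {\rm(\ref{eq:S})} has a fully polynomial-time approximation scheme.
\item[\rm(ii)] Given also a rational $b>0$, consider the problem of distinguishing $\CS\geq b$ from $\CS\leq(1-\delta)b$. Both answers have certificates that can be checked in time polynomial in $\ell$ and the length of $b$. Hence this problem is not NP-hard unless ${\rm NP}={\rm coNP}$.
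\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{app:fptas}.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

The robust max-min rate problem can be solved to global optimality in multiuser cells, with no condition on the error radii, the channel geometry or the number of antennas. Table \ref{table} places the two algorithms next to the closest earlier results. It remains open whether the factor $\min\{\Gamma^{3/2},\delta^{-2}\}$ in Theorem \ref{th:fptas} can be removed, and whether a fixed target can be tested by a single SDP of polynomial size, as it can for $K=1$. We have not addressed the weighted sum-rate problem of \cite{TPW}, which is NP-hard even with perfect CSI.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Method&Globally optimal for&Cost\\ \hline\hline
Convex reformulation \cite{TPW}&$K=1$&one SDP per target\\
SDR \cite{Song12,Shen12,Ma17}&$K=1$, or small or no intra-cell errors&one SDP per target\\
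Algorithm 1&all instances, to accuracy $\delta$&$\Gamma^{3/2}\log(K\Gamma/\delta)+O(1)$ SDPs\\
Algorithm 2&all instances, to accuracy $O(\delta)$&$O(MKN\delta^{-2}\log\beta)$ SDPs per target\\ \hline
\end{tabular}
\caption{Optimality guarantees for robust precoder design.}\label{table}
\end{table}

\appendix

\section{Proof of Proposition \ref{prop:gap}}
\label{app:gap}

Let $P$ be the power budget, and let both error radii equal $\epsilon\in(0,1)$. In both examples the two users are symmetric, so we may assume $\|w_1\|\leq\|w_2\|$.

First take the estimates $(1,0)$ and $(0,1)$, and write $\epsilon=\cos\phi$ with $0<\phi<\pi/2$. If $\sinr(\Phi)>0$, then the $u$th coordinate of $w_u$ has modulus larger than $\|w_u\|\cos\phi$. Its other coordinate therefore has modulus less than $\|w_u\|\sin\phi$. For $|\omega|=1$ let $d=(\sin\phi,\ \omega\cos\phi)$. The channel $d\sin\phi$ is at distance $\epsilon$ from $(1,0)$, so it is admissible for user 1. We have $|dw_1|\leq2\|w_1\|\sin\phi$, and a suitable $\omega$ gives $|dw_2|\geq\|w_2\|\cos^2\phi$. Hence $\CS\leq4\sin^2\phi/\cos^4\phi$ for every $P$. On the other hand, giving both users the covariance $(P/4)I$ shows that $\CS_{\rm SDR}\geq x/(1+x)$ with $x=P(1-\epsilon)^2/4$. Let $P\to\infty$ and then $\phi\to0$.

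Next take both estimates equal to $(1,0)$. The beams $w_1=w_2=(\sqrt{P/2},0)^T$ give $\CS\geq x/(1+x)$ with $x=P(1-\epsilon)^2/2$. For any beams, the worst-case signal power of user 1 is at most $(1-\epsilon)^2\|w_1\|^2$, and its worst-case interference power is at least $\epsilon^2\|w_2\|^2$. Hence $\CS_1\leq(1-\epsilon)^2/\epsilon^2$. Let $P\to\infty$ and then $\epsilon\to1$.\qed

\section{Proofs of Lemmas \ref{lem:avg} and \ref{lem:phase}}
\label{app:lemmas}

{\em Lemma \ref{lem:avg}.} By continuity we may assume that $\xi_i^HJ\xi_i>0$ for all $i$, and we may assume that the weights are not all zero. Suppose that the inequality fails. Then
\[
c\dff\frac{\sum_i\nu_ip(\xi_i)}{\sum_i\nu_ir(\xi_i)}
\]
satisfies $|c|<1$. Write $p(\xi)-c\,r(\xi)=\xi^HQ\xi$. This function has no zero on $\Xi$, since its modulus is at least $(1-|c|)|p(\xi)|$. The matrix $A=\sum_i\nu_i\xi_i\xi_i^H$ satisfies
\begin{equation}\label{eq:A}
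A\succeq0,\qquad\tr(QA)=0,\qquad\tr(JA)>0.
\end{equation}

Among all the matrices satisfying (\ref{eq:A}), choose one of least rank $k\geq1$ and write it as $UU^H$, where $U$ has $k$ columns. Suppose that $k\geq2$. The Hermitian $k\times k$ matrices form a real space of dimension at least four. The conditions
\[
\tr(QUDU^H)=0,\qquad\tr(JUDU^H)=0
\]
are three real linear equations, so they have a Hermitian solution $D\neq0$. After multiplying $D$ by a real number we may assume that its largest eigenvalue is one. Then $U(I-D)U^H$ satisfies (\ref{eq:A}) and has rank less than $k$, which is impossible.

Hence $k=1$, and there is a vector $x$ with $x^HQx=0$ and $x^HJx>0$. Dividing $x$ by its first coordinate gives a point of $\Xi$ at which $p-cr$ vanishes. This is a contradiction.\qed

\medskip\noindent
{\em Lemma \ref{lem:phase}.} The functions $F_{u,\xi}(\zeta)\dff\re(\zeta_up_u(\xi))-r_u(\zeta,\xi)$ are continuous and concave on the compact convex set $\D$. Suppose that no $\zeta$ makes all of them nonnegative. By compactness, the same is true of finitely many of them, indexed by pairs $(u,\xi_{u,i})$. By the minimax theorem, there are weights $\nu_{u,i}\geq0$ such that
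\begin{equation}\label{eq:sep}
\sum_u\sum_i\nu_{u,i}\,F_{u,\xi_{u,i}}(\zeta)<0\qquad\forall\zeta\in\D.
\end{equation}
For each $u$, choose $\zeta_u$ of modulus one so that $\zeta_u\sum_i\nu_{u,i}p_u(\xi_{u,i})$ is real and nonnegative. For this $\zeta$, the inner sum in (\ref{eq:sep}) equals
\[
\Big|\sum_i\nu_{u,i}\,p_u(\xi_{u,i})\Big|-\sum_i\nu_{u,i}\,r_u(\zeta,\xi_{u,i}).
\]
This is nonnegative by Lemma \ref{lem:avg} applied to $p_u$ and $r_u(\zeta,\cdot)$, which contradicts (\ref{eq:sep}).\qed

\section{Proof of Theorem \ref{th:main}}
\label{app:main}

For a user $u$ and $\xi\in\Xi$, abbreviate
\[
f=f_u(\Phi,\xi),\qquad f^*=f_u(\Psi,\xi),\qquad g=g_u(\Phi,\xi),\qquad g^*=g_u^\zeta(\Psi,\xi).
\]
For every $\zeta\in\D$, the norms $x=\|g\|$ and $y=\|g^*\|$ lie in $[1,\sqrt G]$, and
\begin{equation}\label{eq:hyp}
|f|\geq\sqrt a\,x,\qquad|f^*|\geq\rho\sqrt a\,y.
\end{equation}
Let $\kappa=(\rho-1)/\sqrt G$, so that $\lambda=2t\kappa$. We apply Lemma \ref{lem:phase} with
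\[
p_u=\bar ff^*,\qquad r_u=a\Big(\re\ip{g}{g^*}+\frac t2\|g-g^*\|^2+\kappa\|g\|^2\Big).
\]
Both functions are quadratic in $\xi$, and $p_u$ has no zero by (\ref{eq:hyp}). The function $r_u$ is convex in $\zeta$ because $g^*$ is affine in $\zeta$.

It remains to check that $|r_u|\leq|p_u|$. The last coordinates of $g$ and $g^*$ both equal one. Keeping only the terms of Lagrange's identity that involve this coordinate, we get
\[
x^2y^2-|\ip{g}{g^*}|^2=\sum_{i<j}|g_ig_j^*-g_jg_i^*|^2\geq\|g-g^*\|^2,
\]
where $g_i$ and $g_i^*$ denote coordinates. Since $xy+|\ip{g}{g^*}|\leq2G$ and $tG\leq1$, it follows that
\[
\frac t2\|g-g^*\|^2\leq xy-|\ip{g}{g^*}|.
\]
Also $\kappa x^2\leq(\rho-1)x\leq(\rho-1)xy$. Hence $|r_u|\leq a\rho xy\leq|p_u|$ by (\ref{eq:hyp}).

Let $\zeta$ be given by the lemma, and let $f'=f_u(\Phi',\xi)=(1-t)f+t\zeta_uf^*$. Then
\begin{align*}
2\re(\bar ff')-(1+\lambda)|f|^2&=(1-2t-\lambda)|f|^2+2t\re(\zeta_up_u)\\
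&\geq(1-2t-\lambda)\,a\|g\|^2+2t\,r_u\\
&=a\Big((1-2t)\|g\|^2+2t\re\ip{g}{g^*}+t^2\|g-g^*\|^2\Big)\\
&=a\|(1-t)g+tg^*\|^2\ \geq\ a\|g_u(\Phi',\xi)\|^2.
\end{align*}
The first inequality uses (\ref{eq:hyp}) and $1-2t-\lambda\geq0$, which holds because $t\leq1/4$ and $\lambda\leq1/4$. The last inequality is (\ref{eq:comb}). This proves (\ref{eq:R}).\qed

\section{Proof of Theorem \ref{th:sdp}}
\label{app:sdp}

For each user, both (\ref{eq:R}) and (\ref{eq:stepb}) have the form
\begin{equation}\label{eq:form}
\xi^HB_u\xi\geq a\|g_u(\Phi',\sigma',\xi)\|^2\qquad\forall\xi\in\Xi,
\end{equation}
where $B_u$ is Hermitian and affine in the decision variables. Indeed, for (\ref{eq:R}) we take $\sigma'=1$, $v=H_uw_u$, $v'=H_uw_u'$ and $B_u=v'v^H+vv'^H-(1+\lambda)vv^H$. For (\ref{eq:stepb}) we take $v=e+H_uw_u$, $v'=e+H_uw_u'$ and $B_u=v'v^H+vv'^H-vv^H-L_u'$.

The S-lemma \cite[Appendix B]{BV04} states that a Hermitian matrix $Q$ satisfies $\xi^HQ\xi\geq0$ on $\Xi$ if and only if $Q\succeq\mu J$ for some $\mu\geq0$. Let $C_u$ be the matrix whose columns are $H_uw_l'$ for $l\sim u$, together with $\sigma'e$. As in \cite{TPW,Shen12}, introduce an upper bound $\tau_{u,n}$ on the interference power from each BS $n\neq m(u)$. By the S-lemma and Schur complements, (\ref{eq:form}) holds if and only if there are $\tau_{u,n},\mu_{u,n},\mu_u\geq0$ such that
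\[
\begin{bmatrix}\tau_{u,n}ee^H-\mu_{u,n}J&H_{u,n}\Phi_n'\\ (H_{u,n}\Phi_n')^H&I\end{bmatrix}\succeq0\quad\forall n\neq m(u),\qquad
\begin{bmatrix}B_u-a\sum_n\tau_{u,n}ee^H-\mu_uJ&C_u\\ C_u^H&a^{-1}I\end{bmatrix}\succeq0.
\]
These are $M$ LMIs of order $N+K+1$. The power constraint of BS $m$ is the LMI
\[
\begin{bmatrix}\sigma'P_m&{\rm vec}(\Phi_m')^H\\ {\rm vec}(\Phi_m')&\sigma'I\end{bmatrix}\succeq0.
\]
The constraints (\ref{eq:stepc}) are already LMIs.\qed

\section{Proof of Theorem \ref{th:rate}}
\label{app:rate}

The upper bound in (\ref{eq:cert}) follows from (\ref{eq:safe}). For the lower bound, apply Theorem \ref{th:main} with $\Psi$ optimal, $\rho=\min\{2,\sqrt{\CS/a}\}$, $G=\Gamma$ and $t=1/\Gamma$. The resulting $\Phi'$ lies in $\Omega$, because $\Omega$ is convex and contains $\Psi\zeta$.

By (\ref{eq:init}) and (\ref{eq:safe}), we have $\sinr(\Phi^{(i)})\geq a_i$ for all $i$. Let $D_i=\log(\CS/a_i)\geq0$ and $\theta=2\Gamma^{-3/2}\leq1$. Concavity of the logarithm gives $\log(1+\theta(\rho-1))\geq\theta\log\rho$. Hence (\ref{eq:cert}) yields
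\begin{equation}\label{eq:rec}
D_{i+1}\leq D_i-\theta\min\{\log2,\,D_i/2\}\leq D_i-\Gamma^{-3/2}\min\{1,D_i\}.
\end{equation}
By (\ref{eq:init}), $D_0\leq\log(K\Gamma)$. Therefore $D_i\leq1$ after $\lceil\Gamma^{3/2}\log(K\Gamma)\rceil$ steps, and $D_i\leq\delta$ after $\lceil\Gamma^{3/2}\log(1/\delta)\rceil$ further steps. The claim about limit points follows from the continuity of $\sinr$.\qed

\section{Proof of Theorem \ref{th:test}}
\label{app:test}

Every state of the algorithm satisfies $\|\Phi_m\|^2\leq\sigma^2P_m$, $L_u\succeq I/2$ and
\begin{equation}\label{eq:inv}
|\hat f_u(\Phi,\xi)|^2\geq a\|g_u(\Phi,\sigma,\xi)\|^2+\xi^HL_u\xi\qquad\forall u,\ \forall\xi\in\Xi.
\end{equation}
This holds initially because $\|\xi\|^2\leq2$. It is preserved because the left side of (\ref{eq:stepb}) is at most $|\hat f_u(\Phi',\xi)|^2$.

{\em The report is correct.} Suppose that $\CS\geq a/(1-\delta)^2$, and let $\Psi$ be optimal. We show that (\ref{eq:step}) is feasible. Set
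\[
v_u=H_u\psi_u,\qquad R=\max_u\big(v_u^HL_u^{-1}v_u\big)^{1/2}>0,\qquad t=\delta/R,
\]
and abbreviate $f=\hat f_u(\Phi,\xi)$, $f^*=f_u(\Psi,\xi)=\xi^Hv_u$, $g=g_u(\Phi,\sigma,\xi)$ and $g^*=g_u^\zeta(\Psi,\xi)$. By (\ref{eq:inv}), the choice of $\Psi$ and the Cauchy--Schwarz inequality,
\[
\sqrt a\|g\|\leq|f|,\qquad\sqrt a\|g^*\|\leq(1-\delta)|f^*|,\qquad|f^*|\leq R\,(\xi^HL_u\xi)^{1/2}\leq R|f|.
\]
Let $p_u=\bar ff^*$ and $r_u=a\re\ip{g}{g^*}+t|f^*|^2$. The function $p_u$ has no zero on $\Xi$, the function $r_u$ is affine in $\zeta$, and
\[
|r_u|\leq(1-\delta)|f||f^*|+\delta|f||f^*|=|p_u|.
\]
Take $\zeta$ from Lemma \ref{lem:phase} and define
\begin{equation}\label{eq:witness}
\Phi'=\Phi+t\,\Psi\zeta,\qquad\sigma'=\sigma+t,\qquad L_u'=L_u+t^2v_uv_u^H.
\end{equation}
Constraint (\ref{eq:stepa}) follows from the triangle inequality, and (\ref{eq:stepc}) follows from $t^2R^2=\delta^2$. The left side of (\ref{eq:stepb}) equals
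\begin{align*}
|f|^2+2t\re(\zeta_up_u)&\geq a\|g\|^2+\xi^HL_u\xi+2ta\re\ip{g}{g^*}+2t^2|f^*|^2\\
&\geq a\|g+tg^*\|^2+\xi^HL_u'\xi,
\end{align*}
where we used $|f^*|^2\geq a\|g^*\|^2$. By (\ref{eq:comb}), this proves (\ref{eq:stepb}).

{\em The number of steps.} By (\ref{eq:stepc}), the eigenvalues of the matrices $L_u^{-1}L_u'$ are at least one, and their excesses over one sum to at least $\delta^2$. Each step therefore multiplies $\prod_u\det L_u$ by at least $1+\delta^2$. While the loop condition holds, (\ref{eq:inv}) gives
\[
\xi^HL_u\xi\leq\big(1+\sigma\sqrt\Gamma\big)^2\leq\beta/N\qquad\forall\xi\in\Xi.
\]
Averaging over the $2N$ points of $\Xi$ for which $z$ is plus or minus a coordinate vector shows that $\tr L_u\leq\beta$. Let $d=MK(N+1)$. If the loop condition still holds after $i$ steps, then $2^{-d}(1+\delta^2)^i\leq\beta^d$. Since $\log(1+\delta^2)\geq\delta^2/2$, we obtain $i\leq2d\,\delta^{-2}\log(2\beta)$.

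{\em The output.} On exit, $\|g_u(\Phi,\sigma,\xi)\|\geq\sigma\geq1/(\delta\sqrt a)$. Hence (\ref{eq:inv}) gives
\[
|f_u(\Phi,\xi)|\geq\sqrt a\,\|g_u(\Phi,\sigma,\xi)\|-1\geq(1-\delta)\sqrt a\,\|g_u(\Phi,\sigma,\xi)\|.
\]
Dividing by $\sigma$ shows that $\sinr(\Phi/\sigma)\geq(1-\delta)^2a$, and $\Phi/\sigma\in\Omega$.\qed

\section{Proof of Theorem \ref{th:fptas}}
\label{app:fptas}

{\em Bisection.} Consider the targets $b_j=a_0(1+\delta)^j$, from $j=0$ to the first $j$ with $b_j\geq K\Gamma a_0$. We maintain a lower index $j$ with a precoder in $\Omega$ of value at least $(1-\delta)^2b_j$, and an upper index $j'$ with $\CS\leq b_{j'}/(1-\delta)^2$. By (\ref{eq:init}), the two ends of the range are valid initial choices. Running Algorithm 2 at an intermediate target replaces one of the two indices. After $O(\log(\delta^{-1}\log(K\Gamma)))$ runs we have $j'=j+1$. The stored precoder then has value at least $(1-\delta)^4\CS/(1+\delta)\geq(1-\delta)^5\CS$. Replacing $\delta$ by $\delta/5$ gives the required accuracy.

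{\em Solving the SDPs approximately.} The numbers $\Gamma$, $a_0$ and $1/a_0$ are at most $2^{{\rm poly}(\ell)}$. We replace $\Gamma$, $a_0$, $\Phi^{(0)}$ and the targets $b_j$ by rational approximations, which changes only constant factors in the bounds. We use the ellipsoid method \cite{GLS} in the following form. Given a rational system of LMIs, a radius $R_0$ and a tolerance $\eta$, it either finds a point of norm at most $R_0+1$ at which every LMI holds up to $-\eta I$, or correctly asserts that there is no exact solution of norm at most $R_0$. Its time is polynomial in the size of the system and in $\log(R_0/\eta)$.

A radius $R_0=2^{{\rm poly}(\ell)}$ suffices for all our systems. In Algorithm 1 we have $\Phi'\in\Omega$ and $\lambda\leq K\Gamma$. In Algorithm 2 the point (\ref{eq:witness}) has $t\leq\sqrt{\beta/a}$, because $R^2\geq\|v_u\|^2/\beta\geq a/\beta$. Each $\tau_{u,n}$ can be taken equal to the worst-case interference power, and each multiplier $\mu$ is bounded by the first diagonal entry of its LMI. All the coefficients are also at most $2^{{\rm poly}(\ell)}$. We may therefore round each returned point to a fixed grid, so the lengths of the iterates do not grow. By Schur complements, the rounded point satisfies the original constraints up to an additive error $2^{{\rm poly}(\ell)}\eta$. We choose $\eta=2^{-{\rm poly}(\ell)}$ small enough for the following repairs.

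In Algorithm 2, we increase $\sigma'$ slightly to restore (\ref{eq:stepa}). We then subtract a small multiple of $I$ from each $L_u'$ to restore (\ref{eq:stepb}), which is possible because $\|\xi\|\geq1$. Thus (\ref{eq:inv}) holds exactly. For small enough $\eta$, each step multiplies $\prod_u\det L_u$ by at least $1+\delta^2/2$, and $L_u\succeq I/4$ throughout. The argument of Appendix \ref{app:test} applies with at most twice as many steps. Together with the bisection, this gives time $\delta^{-2}{\rm poly}(\ell)$.

In Algorithm 1, we maximize $\lambda$ by bisection and shrink $\Phi'$ slightly so that it lies in $\Omega$. Since $\|g_u\|\geq1$, the remaining error is absorbed by a slight decrease of $a_{i+1}$. For small enough $\eta$ this adds at most $\delta\Gamma^{-3/2}/2$ to the right side of (\ref{eq:rec}), so at most twice as many steps bring $D_i$ below $\delta$. This gives time $\Gamma^{3/2}{\rm poly}(\ell)$ and proves (i).

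{\em Certificates.} Choose a rational $\omega$ between $\delta\Gamma^{-3/2}/32$ and $\delta\Gamma^{-3/2}/16$. The function $\sinr$ is Lipschitz on $\Omega$ with constant $2^{{\rm poly}(\ell)}$, and $\CS\geq a_0$. Rounding an optimal precoder therefore gives rational $\Phi\in\Omega$ and $a$, of length ${\rm poly}(\ell)$, such that
\[
(1+\omega)a\leq\sinr(\Phi)\leq\CS\leq(1+3\omega)a.
\]
The verifier checks that $\Phi\in\Omega$, that $\sinr(\Phi)\geq a$, and that $\Lambda(\Phi,a)\leq4\omega$. By (\ref{eq:cert}), the last two conditions hold for this pair with a relative margin of order $\omega$, so approximate SDP solutions confirm them in polynomial time. Conversely, for any pair that passes these checks, (\ref{eq:cert}) gives $a\leq\CS\leq(1+\delta/8)^2a$. Hence $a>(1-\delta)b$ if $\CS\geq b$, and $a\leq(1-\delta)b$ if $\CS\leq(1-\delta)b$. The pair thus certifies either answer, which proves (ii).\qed

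{\small
\begin{thebibliography}{99}

\bibitem{BO99} M. Bengtsson and B. Ottersten, ``Optimal downlink beamforming using semidefinite optimization,'' in {\em Proc. Allerton Conf. Commun., Control, Comput.}, 1999.

\bibitem{WES06} A. Wiesel, Y. C. Eldar, and S. Shamai, ``Linear precoding via conic optimization for fixed MIMO receivers,'' {\em IEEE Trans. Signal Process.}, vol. 54, no. 1, 2006.

\bibitem{TPW} A. Tajer, N. Prasad, and X. Wang, ``Robust linear precoder design for multi-cell downlink transmission,'' {\em IEEE Trans. Signal Process.}, vol. 59, no. 1, 2011; arXiv:1009.5146.

\bibitem{SD07} M. B. Shenouda and T. N. Davidson, ``Convex conic formulations of robust downlink precoder designs with quality of service constraints,'' {\em IEEE J. Sel. Topics Signal Process.}, vol. 1, no. 4, 2007.

\bibitem{VB09} N. Vu\v{c}i\'{c} and H. Boche, ``Robust QoS-constrained optimization of downlink multiuser MISO systems,'' {\em IEEE Trans. Signal Process.}, vol. 57, no. 2, 2009.

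\bibitem{HPZ13} Y. Huang, D. P. Palomar, and S. Zhang, ``Lorentz-positive maps and quadratic matrix inequalities with applications to robust MISO transmit beamforming,'' {\em IEEE Trans. Signal Process.}, vol. 61, no. 5, 2013.

\bibitem{MKB07} A. Mutapcic, S.-J. Kim, and S. Boyd, ``A tractable method for robust downlink beamforming in wireless communications,'' in {\em Proc. Asilomar Conf. Signals, Syst., Comput.}, 2007.

\bibitem{CMC11} T.-H. Chang, W.-K. Ma, and C.-Y. Chi, ``Worst-case robust multiuser transmit beamforming using semidefinite relaxation: Duality and implications,'' arXiv:1204.0166.

\bibitem{ZWN08} G. Zheng, K.-K. Wong, and T.-S. Ng, ``Robust linear MIMO in the downlink: A worst-case optimization with ellipsoidal uncertainty regions,'' {\em EURASIP J. Adv. Signal Process.}, 2008.

\bibitem{Song12} E. Song, Q. Shi, M. Sanjabi, R. Sun, and Z.-Q. Luo, ``Robust SINR-constrained MISO downlink beamforming: When is semidefinite programming relaxation tight?'' {\em EURASIP J. Wireless Commun. Netw.}, 2012.

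\bibitem{Shen12} C. Shen, T.-H. Chang, K.-Y. Wang, Z. Qiu, and C.-Y. Chi, ``Distributed robust multicell coordinated beamforming with imperfect CSI: An ADMM approach,'' {\em IEEE Trans. Signal Process.}, vol. 60, no. 6, 2012; arXiv:1107.2018.

\bibitem{Ma17} W.-K. Ma, J. Pan, A. M.-C. So, and T.-H. Chang, ``Unraveling the rank-one solution mystery of robust MISO downlink transmit optimization: A verifiable sufficient condition via a new duality result,'' {\em IEEE Trans. Signal Process.}, vol. 65, no. 7, 2017; arXiv:1602.01569.

\bibitem{MW78} B. R. Marks and G. P. Wright, ``A general inner approximation algorithm for nonconvex mathematical programs,'' {\em Oper. Res.}, vol. 26, no. 4, 1978.

\bibitem{SY18} K. Shen and W. Yu, ``Fractional programming for communication systems, Part I: Power control and beamforming,'' {\em IEEE Trans. Signal Process.}, vol. 66, no. 10, 2018.

\bibitem{Pataki98} G. Pataki, ``On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues,'' {\em Math. Oper. Res.}, vol. 23, no. 2, 1998.

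\bibitem{HZ07} Y. Huang and S. Zhang, ``Complex matrix decomposition and quadratic programming,'' {\em Math. Oper. Res.}, vol. 32, no. 3, 2007.

\bibitem{BE06} A. Beck and Y. C. Eldar, ``Strong duality in nonconvex quadratic optimization with two quadratic constraints,'' {\em SIAM J. Optim.}, vol. 17, no. 3, 2006.

\bibitem{BV04} S. Boyd and L. Vandenberghe, {\em Convex Optimization}. Cambridge University Press, 2004.

\bibitem{GLS} M. Gr\"{o}tschel, L. Lov\'{a}sz, and A. Schrijver, {\em Geometric Algorithms and Combinatorial Optimization}. Springer, 1988, ch. 3.

\end{thebibliography}}

\end{document}
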